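\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}_0}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A short proof of two theorems on the global stable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the theorems of Abbondandolo and Majer on the global stable manifold of a hyperbolic fixed point in a Banach manifold. The manifold of stable orbits is straightened by one application of the inverse mapping theorem. Its diffeomorphism class is then determined by one cut-off construction, which covers the Lipschitz, the $C^k$ and the analytic cases together.
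\end{abstract}

\bigskip

\centerline{AMS Subject Classification: 37D10, 46B20, 58B10.}

\bigskip

Fix $k\in\{1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic, and let $M'$ be a $C^k$ manifold modeled on a Banach space $E$. Consider a $C^k$ diffeomorphism $f$ from an open set $M\subset M'$ onto an open subset of $M'$, and a fixed point $x$ of $f$. We assume that $x$ is hyperbolic: $Df(x)$ has no spectrum on the unit circle. The parts of the spectrum inside and outside the circle then determine an invariant splitting $T_xM=E^s\oplus E^u$. The stable manifold $W^s(x)$ consists of the points whose forward orbit stays in $M$ and tends to $x$. These orbits form the subset
\[
\W=\set{u\in c_x(M)}{u(n+1)=f(u(n))\ \ \forall n\in\N}
\]
of the Banach manifold $c_x(M)$ of all sequences in $M$ with limit $x$. We write $x$ also for the constant sequence. Abbondandolo and Majer \cite{am06} proved the stable manifold theorem in the following global form.

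\begin{introthm}
\label{A}
The set $\W$ is a closed $C^k$ submanifold of $c_x(M)$. The map $\ev:\W\to M$, $u\mapsto u(0)$, is an injective $C^k$ immersion with image $W^s(x)$, and $D\ev(x)\,T_x\W=E^s$.
\end{introthm}

Their proof finds a right inverse of the linearized orbit equation as a convolution operator, and computes the kernel. It then propagates two open conditions along the dynamics, one giving the submanifold and the other the immersion.

Here a single chart shows both properties, and the only linear analysis is a Neumann series. Near the constant sequence this is the method of Perron and Irwin \cite{irw70}, based on the inverse mapping theorem in $c_0(E)$ as in Wells \cite{wel76}, and we claim no novelty for that step. The passage to the global statement takes one remark. If $\chi$ is a chart at $x$, then so is each $\chi\circ f^j$; the map $f$ has the same expression in all these charts; and every stable orbit lies entirely in the domain of one of them.

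The second theorem of \cite{am06}, whose proof takes up the largest part of that paper, identifies the manifold $\W$.

\begin{introthm}
\label{B}
Suppose that $M'=M=f(M)$. Then there is a homeomorphism $E^s\to\W$ which is locally Lipschitz together with its inverse. There is a $C^k$ diffeomorphism $E^s\to\W$ provided that some $C^k$ map $\varphi:E^s\to E^s$ with bounded image satisfies:
\begin{enumerate}
\item $\varphi=\id$ near $0$, if $k$ is finite;
\item $\varphi(0)=0$ and $D\varphi(0)=I$, if $k=\infty$ or $k=\omega$.
\end{enumerate}
\end{introthm}

Maps as in (i) were studied by Atkin \cite{atk01}, and by Belitskii and Rayskin \cite{br17} under the name of blid maps.

The only earlier proof of Theorem \ref{B} that we know is the original one, and we keep its plan: the dynamics on $\W$ is compared with a global contraction of $E^s$. In \cite{am06} that contraction is built in three different ways for the three assertions. The construction for (ii) goes through an extension lemma for jets with parameters, applied to the differential of a vector field, and it quotes the Poincar\'e--Sternberg conjugacy theorem.

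We show that the flow used in \cite{am06} for (i) proves all three assertions, by a single estimate (Lemma \ref{model}). The work with jets is replaced by the observation that the map
\[
\id-(\id-\varphi)^m\qquad\mbox{($m$-th iterate)}
\]
is bounded, being a telescoping sum, and has contact of high order with the identity. The conjugacy theorem is not quoted: we deduce it from the local part of Theorem \ref{A} by a blow-up. The idea of reducing conjugacy problems to invariant manifolds in this way is known, see Chaperon and Coudray \cite{cc97}. Thus the two theorems are proved from the inverse mapping theorem and the basic theory of ordinary differential equations.

\section{Notation and basic facts}
\label{basic}

\paragraph{Conventions.}
Banach spaces are real, manifolds are Hausdorff, and $\N=\{0,1,\dots\}$. Submanifolds and immersions are understood in the split sense of \cite{lan99}. Balls are open and centered at $0$. A homeomorphism is \emph{bi-locally Lipschitz} if it and its inverse are locally Lipschitz in charts. If $T$ is an invertible hyperbolic operator, $P^s$ and $P^u$ denote its spectral projections onto $E^s$ and $E^u$. By the spectral radius formula, $\|T^jP^s\|$ and $\|T^{-j}P^u\|$ decay exponentially as $j\to+\infty$.

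\paragraph{Spaces of sequences.}
Let $c_0(E)$ be the space of sequences $\N\to E$ tending to $0$, with the supremum norm. Let $U\subset E$ be an open neighborhood of $0$. For $u\in c_0(U)$ the set $Q=u(\N)\cup\{0\}$ is compact, so $c_0(U)$ is open in $c_0(E)$. If $F:U\to E$ is $C^k$ and $F(0)=0$, then $F_*:u\mapsto F\circ u$ is a $C^k$ map $c_0(U)\to c_0(E)$, whose differentials are computed term by term. Indeed, by compactness each differential $D^jF$ is bounded on $Q$, and $D^jF(\xi+\eta)\to D^jF(\xi)$ as $\eta\to0$, uniformly in $\xi\in Q$. Hence the Taylor remainders at the points $u(n)$ are small uniformly in $n$. For $k=\omega$, compactness gives bounds $\|D^jF\|\le C\,j!\,\rho^{-j}$ on a fixed neighborhood of $Q$, so the Taylor series converge uniformly in $n$.

The charts of $c_x(M)$ are obtained by applying arbitrary charts of $M$ to finitely many terms, and one chart sending $x$ to $0$ to all the others. By the above, they form a $C^k$ atlas, and a $C^k$ map fixing $x$ induces a $C^k$ map on sequences. In particular, any chart $\chi:U\to E$ with $\chi(x)=0$ gives a chart $\chi_*:c_x(U)\to c_0(E)$.

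\paragraph{Flows.}
Let $Y:(-2,2)\times E\to E$ be bounded and locally Lipschitz. Then the solutions of $z'=Y(t,z)$ exist on all of $(-2,2)$, and $z(0)\mapsto z(1)$ is a bi-locally Lipschitz homeomorphism of $E$. It is a $C^k$ diffeomorphism if $Y$ is $C^k$. See \cite[Chapter IV]{lan99}, and \cite[\S 9.1]{bou71} for $k=\omega$.

\section{Proof of the stable manifold theorem}

We regard $E^s$ as a complemented subspace of $c_0(E)$, by identifying $a\in E^s$ with the sequence $(a,0,0,\dots)$.

\begin{lem}
\label{chart}
Let $F$ be a $C^k$ map from a neighborhood of $0$ in $E$ to $E$, with $F(0)=0$ and with $T=DF(0)$ invertible and hyperbolic. For every sufficiently small ball $B$ there is a $C^k$ diffeomorphism $\Phi$ of $c_0(B)$ onto an open subset of $c_0(E)$ such that $\Phi(0)=0$ and:
\begin{enumerate}
\item $u\in c_0(B)$ is an orbit of $F$ if and only if $\Phi(u)$ lies in $V:=E^s\cap\Phi(c_0(B))$;
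\item the orbit $\Phi^{-1}(a)$, $a\in V$, starts at $a+w(a)$, where $w:V\to E^u$ is $C^k$, $w(0)=0$ and $Dw(0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend sequences by $0$ to the negative integers, and set
\[
\Phi(u)(n)=P^s\bigl[u(n)-F(u(n-1))\bigr]+T^{-1}P^u\bigl[F(u(n))-u(n+1)\bigr],\qquad n\in\N.
\]
Then $D\Phi(0)=I-K$, where $(Kv)(n)=TP^sv(n-1)+T^{-1}P^uv(n+1)$. Since
\[
(K^jv)(n)=T^jP^sv(n-j)+T^{-j}P^uv(n+j),
\]
the series $\sum_{j\ge0}K^j$ converges in norm and inverts $D\Phi(0)$. The set $c_0(B)$ is a ball of $c_0(E)$, so for small $B$ the inverse mapping theorem makes $\Phi$ a diffeomorphism on it.

We have $\Phi(u)\in E^s$ exactly when the first summand vanishes for all $n\ge1$ and the second for all $n\ge0$, that is, when $u$ is an orbit. In this case $\Phi(u)=P^su(0)$, so $w(a):=\Phi^{-1}(a)(0)-a$ belongs to $E^u$. Finally, $D\Phi(0)^{-1}a=\sum_jK^ja=(T^na)_{n\in\N}$ starts at $a$, whence $Dw(0)=0$.
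\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The set $\W$ is closed, being defined by equalities between continuous maps, and $\ev$ is a bijection from $\W$ to $W^s(x)$ by definition.

Take a chart $\chi$ of $M$ with $\chi(x)=0$, identify $T_xM$ with $E$ by $D\chi(x)$, and apply Lemma \ref{chart} to $F=\chi\circ f\circ\chi^{-1}$. For $j\in\N$ consider the chart
\[
\chi_j=\chi\circ f^j\quad\mbox{on}\quad U_j=f^{-j}(\chi^{-1}(B)).
\]
As $f^j$ is injective, two points $p,q\in U_j$ satisfy $q=f(p)$ if and only if $\chi_j(q)=F(\chi_j(p))$. Hence in the chart $\Phi\circ(\chi_j)_*$ of $c_x(M)$ the set $\W$ is the trace of the subspace $E^s$. Read in this chart and in $\chi_j$, the map $\ev$ is $a\mapsto a+w(a)$, which is an immersion because $P^s$ is a left inverse of it.

These charts cover $\W$: if $u\in\W$ then $f^j(u(n))=u(n+j)$, so $u\in c_x(U_j)$ for large $j$. For $j=0$, the identity $Dw(0)=0$ gives $D\ev(x)\,T_x\W=E^s$.
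\end{proof}

\section{The local stable manifold and conjugacy}

\paragraph{The local stable manifold.}
By Lemma \ref{chart}, the points whose $F$-orbit stays in $B$ and tends to $0$ form the graph of $w$. This is the local stable manifold theorem. We shall use the following consequence:
\begin{itemize}
\item[$(*)$] \emph{A continuous map $G$ which fixes $0$ and commutes with $F$ near $0$ sends the points of the graph of $w$ close to $0$ into the graph of $w$.}
\end{itemize}
Indeed, for small $a$ the sequence $G\circ\Phi^{-1}(a)$ is an orbit of $F$ belonging to $c_0(B)$.

\paragraph{Contractions with a contact of high order.}
The next result goes back to Poincar\'e and Sternberg \cite{ste57}. It is needed only for part (ii) of Theorem \ref{B}.

\begin{thm}
\label{conj}
Let $k=\infty$ or $k=\omega$. Let $f,g$ be $C^k$ maps from a neighborhood of $0$ in $E$ to $E$, with $f(0)=0$ and $T=Df(0)$ invertible. Assume that, for some real $\lambda$ and some integer $m\ge2$,
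\begin{equation}
\label{gap}
\|T\|<\lambda<1,\qquad \lambda^m\|T^{-1}\|<1,
\end{equation}
and that $f(\xi)-g(\xi)=o(|\xi|^m)$ as $\xi\to0$. Then $f\circ h=h\circ g$ near $0$, for some local $C^k$ diffeomorphism $h$ fixing $0$.
\end{thm}

\begin{proof}
Writing a pair of points of $E$ as $(t\xi,\,t\xi+t^m\eta)$ turns $g\times f$ into the map
\[
G(t,\xi,\eta)=\left(t,\ \frac{g(t\xi)}{t},\ \frac{f(t\xi+t^m\eta)-g(t\xi)}{t^m}\right),
\]
which we consider near the origin of $\R\times E\times E$. As $t\to0$, the two numerators are $t\,T\xi+o(t)$ and $t^mT\eta+o(t^m)$. By Taylor's formula in $t$ with integral remainder, $G$ extends to a $C^k$ map across $t=0$, and $G(0,\xi,\eta)=(0,T\xi,T\eta)$. Also $G(t,0,0)=(t,0,0)$.

The linear map $\Lambda(t,\xi,\eta)=(\lambda t,\lambda^{-1}\xi,\lambda^{-m}\eta)$ leaves $t\xi$ and $t^m\eta$ unchanged, so it commutes with $G$. Therefore $G$ commutes with $F=\Lambda\circ G$. By (\ref{gap}),
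\[
DF(0)=\lambda\oplus\lambda^{-1}T\oplus\lambda^{-m}T
\]
is hyperbolic, the first two summands being stable and the third unstable. So the local stable manifold of $F$ is a $C^k$ graph $\eta=w(t,\xi)$. For small $t$ it contains $(t,0,0)$, whose orbit is $(\lambda^nt,0,0)$.

Fix a small $t>0$, and define $h$ near $0$ by
\[
h(t\xi)=t\xi+t^mw(t,\xi).
\]
Then $h(0)=0$, and $Dh(0)=I+t^{m-1}D_\xi w(t,0)$ is invertible if $t$ is small enough. By $(*)$, the point $G(t,\xi,w(t,\xi))$ lies on the graph for small $\xi$. This means that
\[
f(h(t\xi))-g(t\xi)=t^mw\bigl(t,g(t\xi)/t\bigr),
\]
that is, $f(h(t\xi))=h(g(t\xi))$.
\end{proof}

\section{The diffeomorphism class of the stable manifold}

\paragraph{A global model for a local contraction.}
The following lemma produces a global contraction which is as close to a given germ as the cut-off $\psi$ is to the identity. No global bound on the derivative of $\psi$ is required.

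\begin{lem}
\label{model}
Let $f$ be a $C^k$ map from a neighborhood of $0$ in $E$ to $E$, with $f(0)=0$, $T=Df(0)$ invertible and $\|T\|<1$. Let $\psi:E\to E$ be locally Lipschitz, with bounded image and $\psi(0)=0$. Then there are $\theta<1$ and a bi-locally Lipschitz homeomorphism $g$ of $E$ such that $|g(\xi)|\le\theta|\xi|$ for all $\xi\in E$, and:
\begin{enumerate}
\item if $\psi$ is $C^k$, then $g$ is a $C^k$ diffeomorphism;
\item if $\psi=\id$ near $0$, then $g=f$ near $0$;
\item if $\psi(\xi)-\xi=o(|\xi|^m)$, then $g(\xi)-f(\xi)=o(|\xi|^m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\psi$ is bounded and is Lipschitz near $0$, we have $|\psi(\xi)|\le C|\xi|$ on $E$ for some $C$. Choose $0<\delta\le1/2$ with $\theta:=e^{C\delta}\|T\|<1$. Write $f=T\circ(\id+p)$, and take a ball $B$ such that $\|Dp\|\le\delta/2$ on $2B$. Replacing $\psi$ by $\epsilon\psi(\cdot/\epsilon)$ changes neither $C$ nor the hypotheses, so we may assume that $\psi(E)\subset B$.

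For $|t|<2$ the map $tp$ is $1/2$-Lipschitz on $2B$ and fixes $0$. Hence for $\eta\in B$ the equation $\xi+tp(\xi)=\eta$ has exactly one solution $\xi\in2B$. This solution is $2$-Lipschitz in $\eta$, and is $C^k$ in $(t,\eta)$ by the inverse mapping theorem. Put $X(t,\eta)=p(\xi)$. The field $X$ is $C^k$, is $\delta$-Lipschitz in $\eta$, and vanishes for $\eta=0$. By construction, for small $\xi$ the segment $y(t)=\xi+tp(\xi)$ solves $y'=X(t,y)$, and $Ty(1)=f(\xi)$.

Now define, for every $\xi\in E$,
\[
g(\xi)=Tz(1),\qquad\mbox{where}\quad z'=X(t,\psi(z)),\quad z(0)=\xi.
\]
This field is bounded, so by Section \ref{basic} $g$ is a bi-locally Lipschitz homeomorphism of $E$, and (i) holds. From $|z'|\le C\delta|z|$ we get $|z(t)|\le e^{C\delta}|\xi|$ on $[0,1]$, hence $|g(\xi)|\le\theta|\xi|$. Finally, for small $\xi$,
\[
|z'-y'|\le\delta\,|\psi(z)-y|\le|\psi(z)-z|+|z-y|,
\]
and Gronwall's inequality yields
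\[
|g(\xi)-f(\xi)|\le|z(1)-y(1)|\le e\cdot\sup\set{|\psi(\zeta)-\zeta|}{|\zeta|\le e^{C\delta}|\xi|}.
\]
This proves both (ii) and (iii).
\end{proof}

\paragraph{Proof of Theorem \ref{B}.}
Since $f$ is a diffeomorphism of $M$, the map $f_*$ restricts to a $C^k$ diffeomorphism $S$ of $\W$. This is the shift, so all its orbits converge to $x$. In the chart $u\mapsto P^s\chi(u(0))$ of $\W$ at $x$, it is the map
\[
f_0(a)=P^sF(a+w(a)),
\]
where $\chi$, $F$ and $w$ are as in the proof of Theorem \ref{A}. Its differential at $0$ is $T=Df(x)|_{E^s}$. Passing to the equivalent norm $\sum_{n\ge0}|T^n\xi|$ on $E^s$, we may assume that $\|T\|<1$. We apply Lemma \ref{model} to $f_0$, with the following cut-offs.
\begin{itemize}
\item For the Lipschitz statement take $\psi(\xi)=\xi/\max\{1,|\xi|\}$, and in case (i) take $\psi=\varphi$. In both cases $g=f_0$ near $0$.
\item In case (ii) choose $\lambda$ and $m\ge2$ satisfying (\ref{gap}), put $r=\id-\varphi$, and take
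\[
\psi=\id-r^m=\sum_{j=0}^{m-1}\varphi\circ r^j,
\]
where the powers are iterates. The sum shows that $\psi$ has bounded image. Since $r(\xi)=O(|\xi|^2)$, we have $\psi(\xi)-\xi=O(|\xi|^{2^m})=o(|\xi|^m)$. Thus $g(\xi)-f_0(\xi)=o(|\xi|^m)$, and by Theorem \ref{conj} the germs of $g$ and $f_0$ are $C^k$ conjugate.
\end{itemize}
In every case we obtain a $C^k$ diffeomorphism $h$ from a ball $D\subset E^s$ onto an open neighborhood of $x$ in $\W$, such that $g(D)\subset D$ and $S\circ h=h\circ g$ on $D$. By this identity, each of the bijections
\[
S^{-n}\circ h\circ g^n:\ g^{-n}(D)\longrightarrow S^{-n}(h(D)),\qquad n\in\N,
\]
is extended by the next one. Their domains are open and exhaust $E^s$, because all orbits of $g$ tend to $0$. Their images are open and exhaust $\W$, because all orbits of $S$ tend to $x$. Together they define a bijection $E^s\to\W$, which is bi-locally Lipschitz, and is a $C^k$ diffeomorphism whenever $g$ is. \qed

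\end{document}
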